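\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\DG}{\mathrm{DG}}
\DeclareMathOperator{\SL}{SL}
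\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Recognition and rigidity of the Cayley Grassmannians]
{Recognition of the double Cayley Grassmannian\\
and rigidity of the Cayley Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Park proved that every smooth projective specialization of the double
Cayley Grassmannian is isomorphic to it. We prove the stronger statement that
every Fano manifold of Picard number one whose variety of minimal rational
tangents at a general point is the adjoint variety of $G_2$ is the double Cayley
Grassmannian. The same characterization holds for three other symmetric
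varieties. We also prove that the Cayley Grassmannian is globally rigid. Hence
all six non-homogeneous smooth projective symmetric varieties of Picard number
one are globally rigid.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A projective manifold $S$ is \emph{globally rigid} if, in
every smooth projective family over a connected base with one fibre isomorphic
to $S$, all fibres are isomorphic to $S$.

By Ruzzi \cite{Ru10,Ru11}, there are exactly six non-homogeneous smooth
projective symmetric varieties of Picard number one under a semisimple group.
The table lists their open orbits and their varieties of minimal rational
tangents (VMRT) $Z\subset\PP V$ at a general point. Here $V$ is the isotropy
representation and $Z$ is the closed orbit in $\PP V$.
\[
\begin{array}{c|l|c|l}
 &\text{open orbit}&\dim&Z\subset \PP V\\ \hline
1&\SL_3/\SO_3&5&\text{rational normal quartic}\\
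2&(\SL_3\times\SL_3)/\SL_3&8&\text{adjoint variety of }\fsl_3\\
3&\SL_6/\Sp_6&14&\Gr_\omega(2,6)\\
4&E_6/F_4&26&F_4/P_4\\
5&G_2/\SO_4&8&\PP^1\times\PP^1\text{ embedded by }\cO(3,1)\\
6&(G_2\times G_2)/G_2&14&\text{adjoint variety of }\fg_2
\end{array}
\]
Row 5 is the \emph{Cayley Grassmannian} $\CG$, and row 6 is the \emph{double
Cayley Grassmannian} $\DG$; see Manivel \cite{Ma18,Ma21}.

\subsection*{Previous results}
Chen, Fu and Li \cite{CFL} proved global rigidity in rows 1--4. Kim and Park
\cite{KP23} proved it for $\DG$. For $\CG$, to our knowledge only local rigidity
was known \cite[Theorem 1.2]{KP19}.

A stronger question is whether such a variety is determined by its VMRT among
\emph{all} Fano manifolds of Picard number one. The best results we know are due
to Hwang and Li \cite{HL} for rows 2 and 6, and to Liu \cite{Liu} for rows 3 and
4. They show that a VMRT structure with fibre $Z$ is either locally flat or
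locally isomorphic to that of the symmetric variety. It follows that a Fano
manifold of Picard number one with this VMRT is quasi-homogeneous
\cite[\S1.2]{Liu}. These results leave the locally flat alternative open.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $S$ be the double Cayley Grassmannian, or the variety in row 2, 3 or 4. Let
$X$ be a Fano manifold of Picard number one with a family of minimal rational
curves whose VMRT at a general point is projectively equivalent to that of $S$.
Then $X\cong S$.
\end{mainthm}

Here $X$ is not assumed to be a deformation of $S$, or to have the same
topology. A smooth projective specialization of $\DG$ has the same VMRT as $\DG$
\cite[Corollary 3.3]{KP23}, so Theorem~\ref{A} contains the main theorem of
\cite{KP23}.

\begin{mainthm}\label{B}
Let $\pi\colon\cX\to\Delta$ be a smooth projective morphism onto a disc, with
fibres $X_t$. If $X_t\cong\CG$ for all $t\neq0$, then $X_0\cong\CG$.
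\end{mainthm}

\begin{maincor}
All six varieties in the table are globally rigid.
\end{maincor}

Both theorems use the following non-existence result.

\begin{mainthm}\label{Cflat}
Let $Z\subset\PP V$ be any of the six VMRTs in the table. No Fano manifold of
Picard number one has a locally flat VMRT structure with fibre $Z$.
\end{mainthm}

We do not claim the analogue of Theorem~\ref{A} for rows 1 and 5.

\subsection*{Methods}
For Theorem~\ref{Cflat} we pass to a fixed surface with an action of a Weyl
group. This idea comes from \cite{FL,CFL,KP23}, where the surface is controlled
by deforming it to a toric surface. Here there is no deformation. We control the
surface by Luna's criterion for closed orbits, and then compare the pole orders
of two invariant polynomials.

Theorem~\ref{B} has a further difficulty: the VMRT of $\CG$ is not rigid. It is
the rational normal scroll $S(3,3)$. A priori it could specialize to $S(2,4)$,
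to $S(1,5)$, or to a linear projection of any of the three. A jump of this kind
does occur in the degeneration of the orthogonal Grassmannian $B_3/P_2$ found by
Pasquier and Perrin \cite{PP}.

We exclude projections by showing that the canonical connection of the symmetric
space has no pole along $X_0$. The linear algebra in this step is modelled on
the study of prolongations in \cite{HM05}. The geodesic symmetry then extends to
the whole family; an involution of the family is also used, in a different way,
in \cite{CFL}. One component of its fixed locus is a Fano fourfold that cannot
degenerate. Using conics, we transfer the vector fields of this fourfold to the
VMRT of $X_0$, and this excludes $S(2,4)$ and $S(1,5)$.

\section{Quoted results}

Let $X$ be a Fano manifold of Picard number one. A \emph{family of minimal
rational curves} is an irreducible component of the space of rational curves on
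$X$ whose members through a general point $x$ form a nonempty projective family.
Their tangent directions form the VMRT $\cC_x\subset\PP T_xX$. The VMRT
structure is \emph{locally flat} if $\cC_x$ is constant in some holomorphic
coordinates on a nonempty open set. A hat denotes an affine cone. A nonconstant
map $f\colon\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated.

\begin{enumerate}
\item[(F1)] Every rational curve through a very general point is free; for
curves of bounded degree a general point suffices. A general minimal rational
curve avoids any given subset of codimension at least two
\cite[II.3.7, II.3.11]{Ko}.

\item[(F2)] The minimal rational curves through a general point $x$ are immersed
at $x$. The tangent map from their normalized parameter space to $\PP T_xX$ is a
finite morphism \cite[Theorems 3.3, 3.4]{Ke}.

\item[(F3)] Suppose that the general $\cC_x$ is irreducible, and let
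$\cW\subset T_X$ be the distribution spanned by the VMRTs. The Frobenius bracket
$\Lambda^2\cW_x\to T_xX/\cW_x$ vanishes on $v\wedge T_v\widehat\cC_x$ for
general $x$ and general $v\in\widehat\cC_x$. If $\cW$ is integrable, then
$\cW=T_X$. See \cite{HM98} and \cite[\S2]{Hw}.

\item[(F4)] (Cartan--Fubini extension \cite[Theorem 1.2]{HM01}.) Let $X,X'$ be
Fano manifolds of Picard number one whose VMRTs at general points are smooth,
irreducible and not linear. A biholomorphism between connected open subsets that
identifies the VMRTs at general points extends to an isomorphism $X\cong X'$.

\item[(F5)] Suppose that the VMRT structure of $X$ is locally flat, with fibre
smooth, irreducible and linearly nondegenerate. Then $X$ is an equivariant
compactification of a vector group \cite[Proposition 6.13]{FH}.

\item[(F6)] Let $S$ be the variety in row 2, 3, 4 or 6. If the VMRT of $X$ at a
general point is projectively equivalent to that of $S$, then the VMRT structure
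of $X$ is locally flat or locally isomorphic to that of $S$. See
\cite[Theorem 1.7, Corollary 4.11]{HL} for rows 2 and 6, and the corollary in
\cite[\S1.2]{Liu} for all four rows. We need the preprint \cite{Liu} only for
rows 3 and 4 of Theorem~\ref{A}.

\item[(F7)] On a smooth projective equivariant compactification of a vector
group, the boundary components $D_i$ freely generate the Picard group. The
anticanonical class is $\sum a_iD_i$ with all $a_i\ge2$
\cite[Theorems 2.5, 2.7]{HT}.

\item[(F8)] (Luna's criterion \cite{Lu}.) Let a reductive group $K$ act on an
affine variety, and let $y$ be fixed by a reductive subgroup $M$. Then $Ky$ is
closed if and only if $N_K(M)y$ is closed.

\item[(F9)] Let $Y$ be a Fano fourfold with $b_2(Y)\ge2$, $-K_Y=2L$ for a line
bundle $L$, and $L^4=22$. Then $Y$ is the blow-up of a smooth quadric $Q^4$
along a smooth conic whose plane is not contained in $Q^4$. This is case 10 of
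the Mukai--Wi\'sniewski classification; see \cite{Wi} and
\cite[Table 12.7]{IP}. The existence of a smooth member of $|L|$, used in that
classification, is proved in \cite{Me}.

\item[(F10)] (Severi and Terracini; see \cite{Rus}.) Let $C\subset\PP^N$,
$N\ge5$, be an irreducible nondegenerate surface that is neither a cone nor the
Veronese surface. Then $\dim(T_v\widehat C+T_w\widehat C)=6$ for general
$v,w\in\widehat C$.
\end{enumerate}

\section{Proofs of Theorems \ref{Cflat} and \ref{A}}

Fix a row of the table. Let $K$ be the connected isotropy group, acting on $V$.

\begin{lemma}\label{inv}
\begin{enumerate}
\item[(a)] There is a two-dimensional subspace $\fa\subset V$ whose pointwise
stabilizer $M\subset K$ is reductive and satisfies $V^M=\fa$. The group
$W=N_K(\fa)/M$ is dihedral of order $6$ or $12$ and acts on $\fa$ by its
reflection representation. Restriction gives $\C[V]^K\cong\C[\fa]^W$.
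\item[(b)] There is a nondegenerate $K$-invariant quadratic form $q$ vanishing
on $\widehat Z$.
\item[(c)] There are a nonzero homogeneous $P\in\C[V]^K$ and an integer $m$ such
that $\deg P>2m$ and $\deg_\lambda P(u+\lambda v)\le m$ for all $u\in V$,
$v\in\widehat Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fa$ be a Cartan subspace. The restricted root system has type $A_2$ in
rows 1--4 and type $G_2$ in rows 5 and 6. So (a), apart from the equality
$V^M=\fa$, is standard theory of symmetric spaces \cite{KR}.

In rows 1--4, $V$ is the space of traceless Hermitian $3\times3$ matrices over a
complex composition algebra. The cone $\widehat Z$ consists of those of rank at
most one, and $\fa$ consists of the diagonal ones. The diagonal matrices of
$\SO_3$ act through $M$ and have fixed space $\fa$. Take $q(u)=\tr(u^2)$,
$P=\det$ and $m=1$.

In rows 5 and 6, $V\subset\fg_2$, and $\fa$ is the Lie algebra of a maximal
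torus of $G_2$. In row 6, $M$ is this torus. In row 5, $M$ is its $2$-torsion
subgroup. No root is trivial on that subgroup, since no root is divisible by $2$
in the root lattice. Hence $V^M=\fa$ in both cases. The nonzero elements of
$\widehat Z$ are long root vectors, so they act on the $7$-dimensional
representation as nilpotent endomorphisms of rank two. Let $q$ be the Killing
form, and let $P(u)$ be the sum of the principal $6\times6$ minors of $u$ in
this representation. On $\fa$, $P$ is the product of the six short roots, so
$P\neq0$. Every minor of $u+\lambda v$ has degree at most $\rk v$ in $\lambda$,
so we can take $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cflat}]
Suppose that $X$ is such a manifold. By (F5) it is an equivariant
compactification of a vector group. The VMRT is translation invariant, so we may
identify the open orbit with $V$ in such a way that the VMRT is $Z$ at every
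point of $V$. By (F7), $D=X\setminus V$ is an irreducible ample divisor.

For $0\ne f\in\C[V]$ put $\nu(f)=-\ord_Df$. The section ring of $D$ is
\[
\cR=\bigoplus_{j\ge0}\{f\in\C[V]: f=0\text{ or }\nu(f)\le j\}\,z^j
\subset\C[V][z].
\]
By (F4), the elements of $K$ and the dilations of $V$ extend to automorphisms of
$X$. They preserve $\nu$. So these groups act algebraically on $\cR$, fixing
$z$, and on $X=\Proj\cR$.

\smallskip
\emph{Step 1: $\nu(q)=1$ and $\nu(P)\le m$.}
The dilations centred at $u\in V$ form a connected group acting trivially on
$\PP T_uX$. By (F2) they preserve each minimal rational curve through $u$. These
curves are therefore the closures of the lines $u+\C v$ with
$0\neq v\in\widehat Z$.

Let $0\ne f\in\C[V]$. By (F1), a general such curve $C$ avoids the intersection
of $D$ with the closure of $\{f=0\}\subset V$. Hence
\[
\deg_\lambda f(u+\lambda v)=\nu(f)\,(D\cdot C)\qquad\text{for general }(u,v).
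\]
For $f=q$ the left side is $1$, by Lemma~\ref{inv}(b). So
$D\cdot C=\nu(q)=1$. Lemma~\ref{inv}(c) now gives $\nu(P)\le m$.

\smallskip
\emph{Step 2: restriction to a surface.}
The fixed locus $X^M$ is smooth because $M$ is reductive. Since $V^M=\fa$, the
closure $\Sigma$ of $\fa$ in $X$ is a component of $X^M$. So $\Sigma$ is a
smooth equivariant compactification of $\fa$, and $W$ acts on it. Write
$D|_\Sigma=\sum e_iD_i$, where the $D_i$ are the components of
$\Sigma\setminus\fa$ and $e_i>0$. We claim that
\begin{equation}\label{val}
-\ord_{D_i}(f|_\fa)=e_i\,\nu(f)\qquad
\text{for all $i$ and all }0\ne f\in\C[V]^K.
\end{equation}

The cone over $\Sigma$ in $\Spec\cR$ is fixed pointwise by $M$, since this holds
over $\fa$. The group $N_K(M)$ preserves $V^M=\fa$, so it acts on this cone
through the finite group $W$. By (F8), every point of the cone has a closed
$K$-orbit. Invariants separate closed orbits, so each point other than the
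vertex is separated from the vertex by $\cR^K$. Thus we obtain a morphism
\[
\Sigma\longrightarrow\Proj\cR^K .
\]
It is finite, because it is given by sections of powers of an ample line bundle.

We have $\cR^K[z^{-1}]=\C[V]^K[z^{\pm1}]$, so $\dim\cR^K=3$. The ring
$\cR^K/z\cR^K$ is a domain because $\nu(fg)=\nu(f)+\nu(g)$. So $\{z=0\}$ is an
integral curve in $\Proj\cR^K$. By finiteness, each $D_i$ maps onto this curve.
Therefore a homogeneous element of $\cR^K$ that is not divisible by $z$ does not
vanish identically on any $D_i$. Applying this to $fz^{\nu(f)}$ proves
\eqref{val}.

\smallskip
\emph{Step 3: $\Sigma$ is $\PP^2$ or $\PP^1\times\PP^1$.}
By \eqref{val} and Lemma~\ref{inv}(a), the valuations $e_i^{-1}\ord_{D_i}$ of
$\C(\fa)$ all agree on $\C(\fa)^W$. The extensions of a valuation to a finite
Galois extension are conjugate. So $W$ permutes the $D_i$ transitively. Hence
all the $e_i$ equal one integer $e$, the divisor $\sum D_i$ is ample, and (F7)
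gives $-K_\Sigma=a\sum D_i$ with $a\ge2$. A del Pezzo surface of index at least
two is $\PP^2$ or $\PP^1\times\PP^1$.

\smallskip
\emph{Step 4: both cases are impossible.}
Suppose that $\Sigma=\PP^2$. By (F7) the boundary is a line $D_1$. Unipotent
subgroups of $\PGL_2$ have dimension at most one, so the kernel of the action of
$\fa$ on $D_1$ is nonzero. This kernel is $W$-stable, so it is all of $\fa$.
Thus $\fa$ acts on the affine plane $\PP^2\setminus D_1$ by translations, and
$-\ord_{D_1}$ is the ordinary degree on $\C[\fa]$. Applying \eqref{val} to $q$
gives $e=2$. Applying it to $P$ gives $\deg P=2\nu(P)\le2m$, a contradiction.

Suppose that $\Sigma=\PP^1\times\PP^1$. Then $\fa$ acts on the two factors by
translations, through independent linear forms $x$ and $y$. The two boundary
valuations are $-\deg_x$ and $-\deg_y$. An element of order three in $W$
preserves each ruling, so $x$ and $y$ are eigenvectors for it. Its eigenvalues
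are the two primitive cube roots of unity, so $q|_\fa$ is a multiple of $xy$.
Now \eqref{val} gives $e=1$, and then
\[
\deg P\le\deg_x(P|_\fa)+\deg_y(P|_\fa)=2\nu(P)\le2m .
\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By (F6) and Theorem~\ref{Cflat}, the VMRT structure of $X$ is locally isomorphic
to that of $S$. By (F4), $X\cong S$.
\end{proof}

\section{Geometry of the Cayley Grassmannian}\label{model}

From now on $S=\CG$. We first recall some standard facts; see \cite{Ma18,Ru10}.
Let $V_7$ be the space of imaginary complex octonions, with its cross product
$\times$. Then $S\subset\Gr(3,V_7)$ is the variety of three-dimensional
subspaces closed under $\times$. It is smooth of dimension $8$, its Picard group
is generated by the Pl\"ucker class $L$, and
\[
-K_S=4L,\qquad \Aut^0(S)=G_2 .
\]

Fix a point $o=[A]$ in the open orbit. Its stabilizer is
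$K=(\SL(U)\times\SL(U'))/\{\pm1\}$, where $\dim U=\dim U'=2$. We have
\[
V_7=A\oplus B,\quad A=S^2U,\quad B=U\otimes U',\qquad
\fg_2=\fk\oplus\fp,\quad \fp=T_oS=S^3U\otimes U'.
\]
Up to nonzero scalars, the cross product is given on $A\times A$ by the bracket
of $A=\fsl(U)$, on $A\times B$ by the action of $\fsl(U)$, and on $B\times B$ by
the projection $\Lambda^2B=S^2U\oplus S^2U'\to S^2U$.

The Killing form defines an invariant holomorphic metric on the open orbit. Let
$\nabla$ be its Levi-Civita connection and $R$ its curvature. As on any
symmetric space, $\nabla R=0$, and $R(a,b)c=-[[a,b],c]$ on $\fp$. The geodesics
through $o$ are $\tau\mapsto\exp(\tau\xi)o$ with $\xi\in\fp$. Parallel transport
is induced by elements of $G_2$, so it preserves the VMRT. The geodesic symmetry
at $o$ is the element $s_o\in K$ that acts by $1$ on $A$ and by $-1$ on $B$.

\subsection{Lines}
Let $e,f$ be a basis of $U$. The vector $h=ef\in A$ is not isotropic. Hence
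$V_7=\C h\oplus F\oplus F^*$, where $F$ and $F^*$ are the three-dimensional
eigenspaces of $h\times(\cdot)$, and the stabilizer of $h$ in $G_2$ is $\SL(F)$.
The stabilizer of $h$ in $K$ preserves $F$ and acts on it with determinant one.
Up to exchanging $F$ and $F^*$, this forces
\[
F=\C f^2\oplus(e\otimes U'),\qquad F^*=\C e^2\oplus(f\otimes U').
\]
For $a\in F$ and $\varphi\in F^*$ we have $a\times\varphi\in\C h$. So the
subspaces $\langle h,a,\varphi\rangle$ give an embedding
\begin{equation}\label{segre}
\PP F\times\PP F^*\subset S,\qquad o=([f^2],[e^2]),\qquad
L|_{\PP F\times\PP F^*}=\cO(1,1).
\end{equation}

A line of $\Gr(3,V_7)$ through $o$ consists of the subspaces lying between a
plane $A_2\subset A$ and a space $A\oplus\C b$ with $b\in B$. Suppose that it
lies in $S$. Then $A_2$ is an intersection of subalgebras, so $A_2=eU$ for some
$e\in U$. Moreover $A_2\oplus\C b$ is a subalgebra, so $b=e\otimes u$ for some
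$u\in U'$. Conversely, all these lines lie in $S$ by \eqref{segre}. This recovers
the known description of the VMRT:
\[
Z=\{[e^3\otimes u]\}\cong\PP U\times\PP U'\subset\PP\fp .
\]

\subsection{Conics}

\begin{lemma}\label{conic}
Let $v=e^3\otimes u$ and $w=f^3\otimes u'$ be nonzero, with $e,f$ independent.
Then $R(v,w)v=-2\kappa v$ for some $\kappa\in\C$. There is a morphism
$\gamma_{v,w}\colon\PP^1\to S$ of $L$-degree two, depending holomorphically on
$(v,w)$, such that
\begin{equation}\label{formula}
\gamma_{v,w}(\lambda)=
\exp_o\Bigl(\sum_{j\ge0}\frac{\kappa^j\lambda^{2j+1}}{2j+1}\,(v+w)\Bigr)
\qquad\text{for small }\lambda .
\end{equation}
It satisfies $\gamma_{v,w}(-\lambda)=s_o\gamma_{v,w}(\lambda)$ and
$\gamma_{v,w}(\infty)=\langle ef,\ e\otimes u,\ f\otimes u'\rangle$.
\end{lemma}

\begin{proof}
In \eqref{segre}, write $o=([a_0],[\varphi_0])$ with $\varphi_0(a_0)=1$. The
vectors $v$ and $w$ are the velocities at $\lambda=0$ of curves
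$([a_0+\lambda a_1],[\varphi_0])$ and $([a_0],[\varphi_0+\lambda\varphi_1])$,
where $a_1\in\C\,e\otimes u$ and $\varphi_1\in\C\,f\otimes u'$. Since
$A\perp B$, we have $\varphi_0(a_1)=\varphi_1(a_0)=0$. Define
\[
\gamma_{v,w}(\lambda)=([a_0+\lambda a_1],[\varphi_0+\lambda\varphi_1]),
\qquad \kappa=-\varphi_1(a_1).
\]
Only the curvature identity and \eqref{formula} need checking.

As elements of $\fp\cap\fsl(F)$, we have $v=a_1\otimes\varphi_0$ and
$w=-a_0\otimes\varphi_1$. Hence $[[v,w],v]=2vwv=2\kappa v$. The element
$\xi=v+w$ acts by
\[
a_0\mapsto a_1\mapsto\kappa a_0,\qquad
\varphi_0\mapsto\varphi_1\mapsto\kappa\varphi_0 .
\]
So $\exp(\tau\xi)o=\gamma_{v,w}(\lambda)$ with
$\lambda=\tanh(\sqrt\kappa\,\tau)/\sqrt\kappa$, read as $\lambda=\tau$ when
$\kappa=0$. Solving for $\tau$ gives \eqref{formula}.
\end{proof}

\subsection{A fixed fourfold}
Let $Y\subset S$ be the closure of the image of the $K$-equivariant rational map
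\[
Z\times Z\dashrightarrow S,\qquad ([v],[w])\mapsto\gamma_{v,w}(\infty).
\]

\begin{lemma}\label{fourfold}
The variety $Y$ is a connected component of the fixed locus of $s_o$. It is the
blow-up of $Q^4$ along a smooth conic whose plane is not contained in $Q^4$.
Moreover
\[
-K_Y=2L|_Y,\qquad (L|_Y)^4=22,\qquad H^0(Y,T_Y)=\fk\cong\fsl_2\oplus\fsl_2 .
\]
\end{lemma}

\begin{proof}
The variety $Y$ lies in $\PP A\times Q$, where $Q=\Gr(2,B)$. This product is a
connected component of the fixed locus of $s_o$ on $\Gr(3,V_7)$. The two
summands of $\Lambda^2B=S^2U\oplus S^2U'$ are orthogonal and nondegenerate for
the Pl\"ucker quadric $Q$.

A general line in $\PP B$ meets the Segre quadric in two points. So a general
$\Pi\in Q$ has the form $\langle e\otimes u,f\otimes u'\rangle$, and then
$\Pi\times\Pi=\C\,ef$. Thus $Y$ is the graph of the linear projection
$Q\dashrightarrow\PP A$. In other words, $Y$ is the blow-up of $Q$ along the
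smooth conic $Q\cap\PP(S^2U')$.

The component of $S^{s_o}$ containing $Y$ is smooth, hence irreducible. Near a
general point of $Y$ it consists of subspaces $\C a\oplus\Pi$ with
$0\ne\Pi\times\Pi\subset\C a$. So it equals $Y$.

Let $H$ and $H'$ be the hyperplane classes pulled back from $Q$ and $\PP A$. The
exceptional divisor has class $H-H'$, and $L|_Y=H+H'$. Hence
$-K_Y=4H-2(H-H')=2L|_Y$. From $H^4=H^3H'=H^2H'^2=2$ and $H'^3=0$ we get
$(L|_Y)^4=2+8+12=22$. Finally, the vector fields on $Y$ are the elements of
$\mathfrak{so}_6$ that preserve the conic. They form
$\mathfrak{so}_3\oplus\mathfrak{so}_3=\fk$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $\pi\colon\cX\to\Delta$ be as in Theorem~\ref{B}. We shrink $\Delta$
whenever necessary, and we write $T$ for the relative tangent bundle. The group
$H^2(\cX,\mathbb Z)$ is generated by a relatively ample class $L$, and
$c_1(T)=4L$. So $X_0$ is a Fano manifold of Picard number one. Degrees of curves
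are measured by $L$, and a \emph{line} is a rational curve of degree one. By the
Fischer--Grauert theorem, $\pi$ is locally trivial over $\Delta\setminus\{0\}$.

\subsection{Set-up}
The sheaf $\pi_*T$ is free of rank $14$. Let $\xi_1,\dots,\xi_{14}$ be a basis.
The locus where the $\xi_i$ fail to span $T$ is analytic. Its components not
contained in $X_0$ meet $X_0$ in a proper analytic subset. Fix a very general
point $x\in X_0$ and a small polydisc $\cN\subset\cX$ around it, and put
$N_t=\cN\cap X_t$. Then, for $t\ne0$, $N_t$ lies in the open orbit of $X_t$.

The matrix $(b_{ij}(t))$ of the Killing form in the basis $\xi_i$ is
holomorphic, and it is invertible for $t\ne0$. On $N_t$ with $t\ne0$, the tensor
$\sum b^{ij}\xi_i\otimes\xi_j$ is the inverse of the invariant metric. Hence the
connections of Section~\ref{model} form a \emph{meromorphic} relative connection
$\nabla$ on $T|_\cN$, with poles only along $N_0$.

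Let $\rho\colon\cK\to\cN$ be the space of pointed lines with marked point in
$\cN$. It is proper over $\cN$ because a curve of degree one cannot break. It is
smooth over $\cN$ because all these lines are free, by (F1); compare
\cite[Proposition 4]{HM98}. Its fibres over $\cN\setminus N_0$ are
$\PP^1\times\PP^1$. So each fibre $\cK_p$ is a Hirzebruch surface
$\mathbb F_{2k}$. In particular, the lines meeting $N_0$ belong to a single
family of minimal rational curves on $X_0$. By (F2), the tangent map
$\cK\to\PP T$ is a morphism that is finite on each $\cK_p$. Let $\cC_p$ be the
image of $\cK_p$, and let $H$ be the pull-back of $\cO(1)$ to $\cK$.

On $\cK_p=\mathbb F_{2k}$ the class $H$ is ample, with $H^2=6$ and
$-K_{\cK_p}\cdot H=8$. Let $f$ be the class of a ruling, let $c_0$ be the
section with $c_0^2=-2k$, and put $c=c_0+kf$. Then $c^2=0$, $c\cdot f=1$ and
$-K_{\cK_p}=2c+2f$. So $H=c+3f$ or $H=3c+f$. If $k>0$, the inequality
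$H\cdot c_0>0$ forces $H=c+3f$ and $k\le2$. In every case, $|H|$ embeds $\cK_p$
in $\PP^7$ as the rational normal scroll $S(3-k,3+k)$.

Therefore $E=(\rho_*H)^*$ is a vector bundle of rank $8$ on $\cN$, and
$\cK\subset\PP E$ is a smooth family of nondegenerate scrolls. The tangent map
is induced by a holomorphic bundle map
\[
\theta\colon E\to T|_\cN,
\]
which is an isomorphism outside $N_0$. On $N_0$, the image of $\theta$ is the
distribution $\cW$ spanned by the VMRTs of $X_0$. Since $x$ is general, we may
assume that $\cW$ has constant rank on $N_0$.

\subsection{The connection has no pole}

\begin{proposition}\label{nopole}
The map $\theta$ is an isomorphism on $\cN$, and $\nabla$ is holomorphic on
$\cN$.
\end{proposition}

\begin{proof}
First note that $\cC_p$ is not a cone unless it is a plane. Indeed, on an
irreducible two-dimensional cone other than a plane, every line passes through
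the vertex. The rulings of $\cK_p$ are disjoint and map to lines. So the vertex
would have infinitely many preimages, contrary to finiteness. Also, $\cC_p$ is
not the Veronese surface, since it contains lines.

We show that $\cW$ is integrable, treating two cases.

\smallskip
\emph{Case 1: $\rk\cW\le5$.}
Suppose that $\cW$ is not integrable, and let $p\in N_0$ be general. By (F3),
some component of the Frobenius bracket is a nonzero alternating form $\omega$
on $\cW_p$ such that the one-form $\omega(v,dv)$ vanishes on $\widehat\cC_p$.
Taking its exterior derivative shows that the three-dimensional spaces
$T_v\widehat\cC_p$ are isotropic for $\omega$.

If $\omega$ has rank two, write $\omega=\alpha\wedge\beta$. Then
$\alpha\,d\beta-\beta\,d\alpha=0$ on $\widehat\cC_p$, so $\alpha$ and $\beta$
are proportional on $\widehat\cC_p$. This is impossible, since $\widehat\cC_p$
spans $\cW_p$.

If $\omega$ has rank four, a three-dimensional isotropic subspace exists only
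when $\dim\cW_p=5$, and it then contains the line $\ker\omega$. So all tangent
planes of $\cC_p$ pass through one point. Thus $\cC_p$ is a cone spanning
$\PP^4$, which we have excluded.

\smallskip
\emph{Case 2: $\rk\cW\ge6$.}
For $0\ne v\in\widehat\cK_p\subset E_p$, write $T_v=T_v\widehat\cK_p$. By (F10),
for every $p\in N_0$ and general $v,w\in\widehat\cK_p$,
\begin{equation}\label{inj}
T_v\oplus T_w\to T_pX_0,\quad (a,b)\mapsto\theta a+\theta b,
\qquad\text{is injective.}
\end{equation}
Choose a holomorphic frame $\varepsilon_1,\dots,\varepsilon_8$ of $E$. Define a
meromorphic bilinear map $\Gamma\colon E\times E\to E$ by
\[
\nabla_{\theta\varepsilon_i}(\theta\varepsilon_j)
=\theta\,\Gamma(\varepsilon_i,\varepsilon_j).
\]
Since $\nabla$ is torsion-free,
\begin{equation}\label{torsion}
\theta\bigl(\Gamma(\varepsilon_i,\varepsilon_j)
-\Gamma(\varepsilon_j,\varepsilon_i)\bigr)
=[\theta\varepsilon_i,\theta\varepsilon_j].
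\end{equation}
Suppose that $\Gamma$ has a pole of order $r\ge1$ along $N_0$, and put
$\Gamma_0=(t^r\Gamma)|_{N_0}\ne0$. The right side of \eqref{torsion} is
holomorphic, so
\begin{equation}\label{sym}
\theta\,\Gamma_0(a,b)=\theta\,\Gamma_0(b,a)
\qquad(a,b\in E_p,\ p\in N_0).
\end{equation}

Since $\rho$ is smooth, any nonzero vector in $\widehat\cK_p$ extends to a local
holomorphic section $w=\sum w_j\varepsilon_j$ of the cone over $\cK$. Outside
$N_0$, parallel transport preserves the VMRT. Hence
\[
\theta^{-1}\nabla_{\theta\varepsilon_i}(\theta w)
=\sum_j(\theta\varepsilon_i)(w_j)\,\varepsilon_j+\Gamma(\varepsilon_i,w)
\ \in\ T_w
\]
outside $N_0$. The sum over $j$ is holomorphic across $N_0$, and the spaces
$T_w$ form a holomorphic subbundle of $E$. Multiplying by $t^r$ and setting
$t=0$ gives
\begin{equation}\label{tang}
\Gamma_0(a,w)\in T_w\qquad(a\in E_p,\ 0\ne w\in\widehat\cK_p).
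\end{equation}
Thus $\Gamma_0(v,w)\in T_w$ and $\Gamma_0(w,v)\in T_v$, and by \eqref{sym} these
vectors have the same image under $\theta$. By \eqref{inj}, $\Gamma_0(v,w)=0$
for general $v,w\in\widehat\cK_p$. Since $\widehat\cK_p$ is irreducible and
spans $E_p$, we get $\Gamma_0=0$, a contradiction. So $\Gamma$ is holomorphic,
and \eqref{torsion} shows that $\cW$ is integrable.

\smallskip
In both cases $\cW$ is integrable, so $\cW=T_{X_0}$ by (F3). Therefore $\theta$
is an isomorphism and Case 2 applies. Since $\Gamma$ is holomorphic, so is
$\nabla$.
\end{proof}

By continuity, the connection on $N_0$ is torsion-free, satisfies $\nabla R=0$,
and preserves the VMRT.

Choose a section $\sigma\colon\Delta\to\cN$ with $\sigma(0)=x$. Let
$\cZ\to\Delta$ be the family of VMRTs
$Z_t=\cC_{\sigma(t)}\subset\PP T_{\sigma(t)}X_t$. By Proposition~\ref{nopole} it
is a smooth family of nondegenerate scrolls, and $Z_0\cong\mathbb F_{2k}$ with
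$k\in\{0,1,2\}$. Our next goal is to prove that $k=0$.

\subsection{The symmetry and its fixed fourfold}

\begin{lemma}\label{invol}
There is a holomorphic involution $s$ of $\cX$ over $\Delta$ that fixes $\sigma$
and acts by $-1$ on $\sigma^*T$. For $t\ne0$ it is the geodesic symmetry of
$X_t$ at $\sigma(t)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{nopole}, the exponential maps $\exp_{\sigma(t)}$ depend
holomorphically on $t\in\Delta$. So
$\exp_{\sigma(t)}(a)\mapsto\exp_{\sigma(t)}(-a)$ defines a holomorphic
involution $s$ near $\sigma(\Delta)$. For $t\ne0$ it extends to $X_t$.

Choose $n$ such that $(\det T)^n$ is relatively very ample. By Kodaira
vanishing, $\mathcal V=\pi_*(\det T)^n$ is a vector bundle with fibres
$H^0(X_t,-nK_{X_t})$. Let $J^l$ be the bundle on $\Delta$ of fibrewise $l$-jets
of sections of $(\det T)^n$ at $\sigma(t)$. For large $l$, the map
$\mathcal V\to J^l$ is injective on the fibre at $0$. So after shrinking
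$\Delta$, $\mathcal V$ is a subbundle of $J^l$.

The local involution $s$ acts holomorphically on $J^l$. It preserves
$\mathcal V$ for $t\ne0$, hence for all $t$. The induced involution of
$\PP\mathcal V^*$ preserves $\cX\setminus X_0$, hence also its closure $\cX$.
This is the required extension.
\end{proof}

The fixed locus of $s$ is smooth and proper over $\Delta$. Over
$\Delta\setminus\{0\}$, the pair $(\cX,\sigma)$ is locally trivial with fibre
$(S,o)$. By Lemma~\ref{fourfold}, the fixed locus therefore has a connected
component $\cY$ whose fibre $Y_t$ corresponds to $Y\subset S$ for each $t\ne0$.

\begin{lemma}\label{Yrigid}
We have $Y_0\cong Y$.
\end{lemma}

\begin{proof}
The family $\cY\to\Delta$ is differentiably trivial. So $b_2(Y_0)=2$,
$c_1(Y_0)=2L|_{Y_0}$ and $(L|_{Y_0})^4=22$. The class $L|_{Y_0}$ is ample, so
(F9) applies. The conics in (F9) correspond to nondegenerate three-dimensional
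subspaces of a six-dimensional quadratic space. By Witt's theorem they are all
equivalent under $\Aut(Q^4)$.
\end{proof}

\subsection{Limits of conics}
Choose general $v_0,w_0\in\widehat Z_0$. By (F10), and since $Z_0$ is not
linear,
\begin{equation}\label{general}
T_{v_0}\widehat Z_0\cap T_{w_0}\widehat Z_0=0,\qquad
v_0+w_0\notin\widehat Z_0 .
\end{equation}

\begin{proposition}\label{Phi}
There are neighbourhoods $\cU,\cU'\subset\cZ$ of $[v_0]$, $[w_0]$ and a
holomorphic open embedding
\[
\Phi\colon\cU\times_\Delta\cU'\longrightarrow\cY
\]
over $\Delta$, such that $\Phi([v],[w])=\gamma_{v,w}(\infty)$ for $t\ne0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a small neighbourhood of $(0,v_0,w_0)$ in the manifold of
triples $(t,v,w)$ with $v,w\in\widehat Z_t\setminus\{0\}$. We may assume that
the conditions \eqref{general} hold throughout $\Omega$. For $t\ne0$, the first
condition implies that $[v]$ and $[w]$ lie on different rulings of the scroll
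$Z_t$. So Lemma~\ref{conic} gives a holomorphic family of maps
$\gamma_{v,w}\colon\PP^1\to X_t$ over $\Omega\setminus\{t=0\}$.

\smallskip
\emph{Step 1: this family extends holomorphically over $\Omega$.}
Since $R$ is holomorphic and $v\ne0$, the function $\kappa$ defined by
$R(v,w)v=-2\kappa v$ extends holomorphically to $\Omega$. Hence the right side
of \eqref{formula}, with $\sigma(t)$ in place of $o$, is holomorphic on
$\Omega\times\{|\lambda|<\epsilon\}$ for some $\epsilon>0$.

Embed $\cX$ in $\PP^N\times\Delta$, with hyperplane class $nL$. For $t\ne0$, the
map $\gamma_{v,w}$ is given by an $(N+1)$-tuple of binary forms of degree $2n$.
We regard this tuple as a point of a projective space. Take a sequence in
$\Omega\setminus\{t=0\}$ converging to a point $(0,v,w)\in\Omega$, and take any
accumulation point of the corresponding tuples. After we cancel its common
factor, this limit tuple defines a map $\gamma\colon\PP^1\to X_0$ of degree at
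most two.

Away from the zeros of the common factor, $\gamma$ is a pointwise limit of our
maps. So $\gamma$ is given by \eqref{formula} near $\lambda=0$. In particular,
$\gamma$ does not depend on the choices made, $\gamma(0)=x$, and
\[
\gamma'(0)=v+w\notin\widehat Z_0 .
\]
So $\gamma$ is neither constant nor a line. It therefore has degree two, and
there was no common factor. Thus the tuples have a unique limit at every point
of $\Omega\cap\{t=0\}$, and this limit defines a morphism. The Riemann extension
theorem completes Step 1.

By continuity, on all of $\Omega$ we have
$\gamma_{v,w}(-\lambda)=s\gamma_{v,w}(\lambda)$, and the point
$\gamma_{v,w}(\infty)$ lies in $\cY$ and depends only on $([v],[w])$. This
defines a holomorphic map $\Phi$.

\smallskip
\emph{Step 2: $\Phi$ is a local biholomorphism at $([v_0],[w_0])$.}
Put $\gamma=\gamma_{v_0,w_0}$ and $y=\gamma(\infty)$. Since $x$ is very general,
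$\gamma$ is free. So $\gamma^*T$ is globally generated, of rank $8$ and degree
$8$. Hence $h^0(\gamma^*T)=16$ and $h^1(\gamma^*T)=0$.

The involution $s$ acts on $\gamma^*T$, covering $\lambda\mapsto-\lambda$. Its
trace on the fibre at $0$ is $-8$. Its trace on the fibre at $\infty$ is $0$,
because $\dim Y_0=4$. By the holomorphic Lefschetz formula, its trace on
$H^0(\gamma^*T)$ is $(-8+0)/2=-4$. Therefore
\[
\dim H^0(\gamma^*T)^s=(16-4)/2=6 .
\]

Differentiating the family $\gamma_{v,w}$ along $\Omega\cap\{t=0\}$ gives a
linear map
\[
T_{v_0}\widehat Z_0\oplus T_{w_0}\widehat Z_0\longrightarrow H^0(\gamma^*T)^s .
\]
The image of $(\dot v,\dot w)$ vanishes at $\lambda=0$ and has derivative
$\dot v+\dot w$ there. By \eqref{general} the map is injective. Both sides have
dimension $6$, so it is bijective.

Evaluation at $\infty$ maps $H^0(\gamma^*T)$ onto $T_yX_0$. Taking invariants,
it maps $H^0(\gamma^*T)^s$ onto $(T_yX_0)^s=T_yY_0$. So the restriction of
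$\Phi$ to $t=0$ has surjective differential at $([v_0],[w_0])$. The source and
target of $\Phi$ are both smooth of relative dimension four over $\Delta$, so
the inverse function theorem finishes the proof.
\end{proof}

\subsection{The VMRT does not jump}

\begin{proposition}\label{nojump}
We have $Z_0\cong\PP^1\times\PP^1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{fourfold} and \ref{Yrigid},
$H^0(Y_t,T_{Y_t})\cong\fsl_2\oplus\fsl_2$ for every $t$, including $t=0$. By
Grauert's theorem, every $\zeta_0\in H^0(Y_0,T_{Y_0})$ therefore extends to a
holomorphic vector field $\zeta=(\zeta_t)$ on $\cY$ tangent to the fibres.

For $t\ne0$, Lemma~\ref{fourfold} shows that $\zeta_t$ is induced by a unique
element of the isotropy Lie algebra at $\sigma(t)$. This element also induces a
vector field $\eta_t$ on $Z_t$. By local triviality, the $\eta_t$ form a
holomorphic vector field $\eta$ on $\cZ\setminus Z_0$. The map
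$Z\times Z\dashrightarrow Y$ is $K$-equivariant, so
\begin{equation}\label{fields}
\Phi_t^*\zeta_t=(\eta_t,\eta_t)\qquad(t\ne0).
\end{equation}
By Proposition~\ref{Phi}, the left side is holomorphic across $t=0$. Hence
$\eta$ extends holomorphically to a neighbourhood of $[v_0]$ in $\cZ$. It then
extends across all of $Z_0$. Indeed, in local coordinates, the coefficients of
the negative powers of $t$ in its Laurent expansion vanish, by the identity
theorem and the connectedness of $Z_0$.

By continuity, \eqref{fields} also holds for $t=0$. It shows that $\zeta_0$
determines $\eta_0$, and that $\zeta_0\mapsto\eta_0$ is an injective
homomorphism of Lie algebras
\[
\fsl_2\oplus\fsl_2\hookrightarrow H^0(Z_0,T_{Z_0}).
\]
For $k>0$, the group $\Aut(\mathbb F_{2k})$ maps onto $\PGL_2$ with solvable
kernel, so its Lie algebra does not contain $\fsl_2\oplus\fsl_2$. Hence $k=0$.
\end{proof}

\subsection{End of the proof}

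\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{nojump} and the Fischer--Grauert theorem, the family $\cZ$
is trivial. Each $Z_t$ is embedded by the complete linear system of bidegree
$(3,1)$. So there are linear isomorphisms
\[
g_t\colon\fp\to T_{\sigma(t)}X_t,\qquad g_t(Z)=Z_t,
\]
depending holomorphically on $t\in\Delta$.

The group of linear automorphisms of $\widehat Z$ is $\C^*\cdot K$. The
curvature tensor $R_o$ of $S$ at $o$ is $K$-invariant. So for $t\ne0$, the
tensor $g_t^*R_{\sigma(t)}$ is a multiple of $R_o$. By continuity,
$g_0^*R_x=c\,R_o$ for some $c\in\C$.

Suppose that $c=0$. Since $\nabla R=0$, the curvature then vanishes on $N_0$. A
flat torsion-free connection has local affine coordinates. The VMRT is parallel,
so it is constant in these coordinates. This contradicts Theorem~\ref{Cflat}.

So $c\ne0$, and after rescaling $g_0$ we may assume that $c=1$. The connections
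near $o\in S$ and near $x\in X_0$ are torsion-free with parallel curvature, and
$g_0$ identifies their curvature tensors. By Cartan's theorem
\cite[Chapter VI, \S7]{KN}, the local biholomorphism
$\exp_x\circ g_0\circ\exp_o^{-1}$ identifies the two connections. It identifies
the VMRTs at $o$ and $x$. Both VMRT structures are parallel, so it identifies
them at all nearby points. By (F4), $X_0\cong S$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Rows 1--4 are treated in \cite{CFL} and row 6 in \cite{KP23}. Consider a smooth
projective family over a connected base with one fibre isomorphic to $\CG$. All
its fibres are Fano. Locally on the base, a pluri-anticanonical embedding gives
a map to a Hilbert scheme. In that Hilbert scheme, the pluri-anticanonically
embedded copies of $\CG$ form one orbit of the projective linear group. This
orbit is Zariski open, by local rigidity \cite[Theorem 1.2]{KP19}. So the set of
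points of the base with fibre $\CG$ is the complement of an analytic subset. Any
point in its closure is the centre of a holomorphic disc whose other points lie
in the set. By Theorem~\ref{B} the set is closed. Hence it is the whole base.
\end{proof}

\end{document}
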